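\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
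\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\title{Stability Manifolds of Irregular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the whole stability manifold of a smooth projective
surface with $q>0$ is contractible when its smooth rational curves are
pairwise disjoint. The main step is a complete picture of the stability
manifold of a smooth rational curve of arbitrary negative
self-intersection.
\end{abstract}
\maketitle

\section{Introduction}

The stability conditions on a triangulated category form a complex
manifold \cite{Bri07}. For a smooth complex projective variety $X$, let
$\Stab(X)$ be the manifold of numerical stability conditions with the
full support property on the bounded derived category $\D(X)$. Okada
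showed that $\Stab(\bP^1)\cong\bC^2$ \cite{Oka}, and $\Stab(X)$ is
contractible for all other curves as well \cite{Bri07,Mac}. From
dimension three on it can be disconnected \cite{Nor,OY}, and there are
varieties for which it has non-contractible components \cite{HA}. The
question of contractibility is therefore a question about surfaces.

The \emph{geometric} stability conditions on a surface, those for which
all skyscraper sheaves $\cO_x$ are stable of one phase, form a
contractible open set \cite{Del,Rek}. The component containing them is
contractible for $\bP^2$ \cite{Li17} and for K3 surfaces of Picard rank
one \cite{BB}, and a proof for all K3 surfaces is announced in
\cite{FLL}. Less is known about the whole manifold. It is contractible
when the Albanese map is finite, by Fu, Li and Zhao \cite{FLZ}. Dutta and
Vilches \cite{DV} prove the same for fibrations over a curve of positive
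genus whose fibres are all smooth, or all integral of genus one. Apart
from $\bP^1$-bundles, all these surfaces have only geometric stability
conditions. We prove the following.

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective surface with
$q=h^1(X,\cO_X)>0$. If the smooth rational curves on $X$ are pairwise
disjoint, then $\Stab(X)$ is contractible. The same holds if, besides
isolated smooth rational curves, $X$ has isolated $A_k$-chains of
$(-2)$-curves.
\end{thm}

Here \emph{isolated} means meeting no further smooth rational curve.
Nothing is assumed about the other curves on $X$, which may be singular,
may occur in multiple fibres, and may meet the rational ones. The theorem
covers, for instance, the blow-up of an abelian surface in distinct
points. It also covers the minimal resolution of any normal surface that
is finite over an abelian variety and has singularities of types
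$\frac1n(1,1)$ and $A_k$.

We first locate the points whose skyscraper sheaves can be unstable, then
describe the stability conditions near those points, and finally lift
homotopies from there to $X$. The first step holds for every irregular
surface.

\begin{thm}\label{thm:points}
Let $X$ be a smooth projective surface with $q>0$. If $x\in X$ lies on no
smooth rational curve, then $\cO_x$ is stable for every
$\sigma\in\Stab(X)$. All stability conditions on $X$ are geometric if and
only if $X$ contains no smooth rational curve.
\end{thm}

For irregular surfaces this settles the problem, raised in \cite{FLZ}, of
when non-geometric stability conditions exist. The second step is the
main one. Write $\D_C\subset\D(X)$ for the subcategory of complexes
supported on a closed subset $C$.

\begin{thm}\label{thm:local}
Let $C$ be a smooth rational curve with $C^2=-n<0$ on a smooth projective
surface. Then $\Stab(\D_C)/\bC$ consists of half-planes glued along walls
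in the pattern of a tree. In particular $\Stab(\D_C)$ is contractible.
Moreover, $Z(\cO_x)\neq0$ for all $(Z,\cP)\in\Stab(\D_C)$ and $x\in C$.
\end{thm}

The case $n=2$ is known \cite{IUU}. For $n\geq3$ the category is not
Calabi--Yau and has no exceptional or spherical objects, so neither
mutations nor Mukai's lemma are available. We replace them by a
refinement of the Euler form with values in $\bZ[s,s^{-1}]$. Its
determinant is $(1+s)^2$ for every $n$, and this forces a gap in the
phases above the first Harder--Narasimhan factor of $\cO_x$. We do not
treat other configurations of smooth rational curves, nor surfaces with
$q=0$.

Section \ref{sec:tools} collects the tools. We prove Theorem
\ref{thm:points} in Section \ref{sec:fibres}. Section \ref{sec:curve}
produces the gap, and Section \ref{sec:walls} deduces Theorem
\ref{thm:local} from it. Theorem \ref{thm:main} is proved in Section
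\ref{sec:manifold}.

\section{Basic definitions and tools}\label{sec:tools}

\subsection{Stability conditions}
Throughout, $X$ is a smooth complex projective surface. The category
$\cT$ is $\D(X)$, or a subcategory defined by a condition on supports.
Let $\Lambda(\cT)$ be the image of $K(\cT)$ in the numerical Grothendieck
group of $X$. We write $\Stab(\cT)$ for the manifold of stability
conditions $\sigma=(Z,\cP)$ with the support property with respect to
$\Lambda(\cT)$.

The largest and smallest phases of the Harder--Narasimhan (HN) factors
$A_j$ of $E$ are $\phi^\pm(E)$, and the mass of $E$ is
$m_\sigma(E)=\sum|Z(A_j)|$. The \emph{stable factors} of $E$ are the
Jordan--H\"older factors of the $A_j$. For $W\colon\Lambda(\cT)\to\bC$ put
$\|W\|_\sigma=\sup_{E\neq0}|W(E)|/m_\sigma(E)$. We use three known facts.

\begin{itemize}
\item[(F1)] \cite{Bri07,Bay} The map $\sigma\mapsto Z$ is a local
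homeomorphism. There is an absolute constant $\epsilon_0>0$ such that it
has a continuous section through $\sigma$ over the ball
$\{Z+W:\|W\|_\sigma<\epsilon_0\}$. On this section masses change by a
factor between $\frac12$ and $2$, and $\phi^\pm$ change by less than $1$.
\item[(F2)] \cite{Ike} For an exact triangle $E\to F\to G$ we have
$m_\sigma(F)\leq m_\sigma(E)+m_\sigma(G)$.
\item[(F3)] \cite[Proposition 4.2]{CP} Stability conditions $(Z,\cP)$ and
$(Z,\cP')$ with $\cP'(0,1]\subset\cP(-1,2]$ are equal. This applies when
both hearts lie in $\langle\cA,\cA[-1]\rangle$ for a third heart $\cA$.
\end{itemize}

\begin{lem}\label{lem:monotone}
Let $\sigma_t$ be a path in $\Stab(\cT)$ with $Z_t$ smooth in $t$. If
$\re(\dot Z_t(E)/Z_t(E))\geq0$ for all $t$ and all $\sigma_t$-stable $E$,
then the mass of every object is non-decreasing in $t$. If the imaginary
parts are non-negative, then $\phi^\pm$ of every object are
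non-decreasing.
\end{lem}
\begin{proof}
The inequalities pass to semistable objects. Let $A_1,\dots,A_l$ be the
HN factors of $E$ at time $t$. For $t'$ near $t$ the HN filtration is a
refinement of this one. Hence
\[
m_{t'}(E)\geq\sum|Z_{t'}(A_j)|,\quad
\pi\phi^+_{t'}(E)\geq\arg Z_{t'}(A_1),\quad
\pi\phi^-_{t'}(E)\leq\arg Z_{t'}(A_l),
\]
with equality at $t'=t$. So these continuous functions have non-negative
lower Dini derivatives, from the right for $m$ and $\phi^+$ and from the
left for $\phi^-$.
\end{proof}

\begin{defin}
A triangulated subcategory $\cT'\subset\cT$ is \emph{$\sigma$-closed} if
it contains the stable factors of each of its objects.
\end{defin}

In this case $\sigma$ restricts to $\cT'$, and objects of $\cT'$ keep
their masses and their stability. Intersections of $\sigma$-closed
subcategories are $\sigma$-closed. So are the summands in an orthogonal
decomposition of a $\sigma$-closed subcategory.

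\subsection{Skyscraper sheaves}
An object with finite support and no negative self-extensions is a sum of
shifted sheaves, one at each point. So a stable object with finite
support is a shift of some $\cO_x$.

\begin{lem}\label{lem:sky}
Let $\sigma\in\Stab(\cT)$.
\begin{enumerate}
\item[(a)] Suppose $\cO_x$ is stable of phase $1$, and let
$E\in\cP(0,1]$ be another stable object. Near $x$, $E$ is a complex of
free modules in degrees $-1$ and $0$. If $\dim\Supp E\leq1$, then $E$ is a
sheaf near $x$.
\item[(b)] Let $V$ be an irreducible subvariety of positive dimension
with $\cO_V\in\cT$. Then all stable $\cO_x$ with $x\in V$ have the same
phase.
\item[(c)] Suppose the objects of $\cT$ have support of dimension at most
one, and $\cO_x$ is stable for one point $x$ of an irreducible curve $C$.
Then the objects whose support does not contain $C$ form a
$\sigma$-closed subcategory.
\end{enumerate}
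\end{lem}
\begin{proof}
(a) By stability and Serre duality, $\Hom^i(E,\cO_x)=0$ for $i\neq0,1$.
The sheaf $H^{-1}(E)$ is then torsion-free near $x$, which gives the last
claim.

(b) Take a stable factor $E$ of $\cO_V$ whose support contains $V$. By
semicontinuity there is a $k$ with $\Hom^k(E,\cO_x)\neq0$ for all
$x\in V$, and then $\Hom^{2-k}(\cO_x,E)\neq0$. So the phases in question
lie in the open interval $(\phi(E)-k,\phi(E)-k+2)$. They agree modulo
$2$.

(c) Normalize $\phi(\cO_x)=1$. By (a), the stalk at the generic point of
$C$ is a $t$-exact functor for the heart $\cP(0,1]$. Its kernel is
therefore closed under truncations, subobjects and quotients.
\end{proof}

As in the treatment of $\bP^1$ in \cite{GKR,Oka}, we study unstable points
through exact triangles
\begin{equation}\label{eq:triangle}
A\to\cO_x\to B,\qquad A,B\neq0,\quad A\text{ semistable},\quad
\Hom^{\leq0}(A,B)=0.
\end{equation}

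\begin{lem}\label{lem:triangle}
If $\cO_x$ is not stable, then a triangle \eqref{eq:triangle} exists. In
any such triangle, $\Supp A$ contains a curve through $x$.
\end{lem}
\begin{proof}
If $\cO_x$ is not semistable, take its first HN factor as $A$. Otherwise
choose a stable subobject $S$, and let $A$ be the largest subobject all
of whose stable factors are $S$. Then $B\neq0$, since otherwise a nonzero
endomorphism of $\cO_x$ would factor through $S$.

Suppose $\Supp A$ contains no curve through $x$. Write $A=A_x\oplus A'$
with $A_x$ supported at $x$ and $x\notin\Supp A'$. Then $A'$ is a summand
of $B[-1]$, so $A'=0$. For the same reason the map $A_x\to\cO_x$ is
nonzero, and $A_x=Q[-j]$ for a sheaf $Q$ and some $j\geq0$. If $j>0$, then
$H^j(B[-1])\to Q$ is onto. We exclude this case as follows. The first
nonzero cohomology sheaf of $B$ then lies in degree $0$ and has finite
length. It receives a nonzero map from $Q$, so $\Hom^{-j}(A,B)\neq0$. If
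$j=0$, then $B[-1]$ is a nonzero sheaf supported at $x$, so
$\Hom^{-1}(A,B)\neq0$. Both contradict \eqref{eq:triangle}.
\end{proof}

\section{Stability conditions for the Albanese fibres}\label{sec:fibres}

In this section $q>0$, and $a\colon X\to\Alb(X)$ is the Albanese map. Its
fibres have dimension at most one and contain all rational curves. Let
$\D_0\subset\D(X)$ consist of the objects supported on finitely many
fibres. The following statement goes back to \cite{Pol,FLZ}.

\begin{prop}[{\cite[2.16--2.18]{DV}}]\label{prop:alb}
Every $\sigma\in\Stab(X)$ is invariant under tensoring with $\Pic^0(X)$,
and $\D_0$ is $\sigma$-closed.
\end{prop}

Singular fibres require a lemma from commutative algebra.

\begin{lem}\label{lem:cyclic}
Let $R=\bC[[t,z]]$. Let $A$ be a perfect complex over $R$ with torsion
cohomology, such that no $\Ext^m_R(A,A)$ has a nonzero submodule of
finite length. Then $M=\bigoplus_iH^i(A)$ is isomorphic to
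$\bigoplus_jR/(g_j)$, where $g_{j+1}$ divides $g_j$.
\end{lem}
\begin{proof}
Choose $t$ so that $M$ is finite over $\bC[[t]]$. The rings $R/(t)$ and
$R[1/t]$ are principal ideal domains, and we count dimensions over $\bC$
and $\bC((t))$ respectively. Let $P$ be a torsion module over either
ring, with invariant factors $g_1,g_2,\dots$, where $g_{j+1}\mid g_j$. Let
$d_k(P)$ be the least dimension of a quotient of $P$ by $k$ elements.
Then $d_k(P)=\sum_{j>k}\deg g_j$, and a quotient attaining this value has
invariant factors $g_{k+1},g_{k+2},\dots$. Also
\[
\dim\End(P)=\sum_j(2j-1)\deg g_j=d_0(P)+2\sum_{k\geq1}d_k(P).
\]

By assumption the modules $\Ext^m_R(A,A)$ are free over $\bC[[t]]$. So the
total cohomology of $\RHom(A,A)$ has the same dimension after base change
to $R/(t)$ as after base change to $R[1/t]$. Complexes over these rings
split, so this says $2\dim\End(M_0)=2\dim\End(M[1/t])$, where $M_0$ is the
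total cohomology of $A\otimes^{\mathbf L}R/(t)$. Since $M/tM\subset M_0$,
\[
d_k(M_0)\geq d_k(M/tM)\geq d_k(M[1/t])
\]
for all $k$. Hence these are equalities.

Lift the generators of the cyclic decomposition of $M/tM$ to elements
$e_j\in M$, and put $Q_k=M/(e_1,\dots,e_k)$. Let $g_j\in R$ be the
invariant factors of $M[1/t]$, chosen prime to $t$. By the equalities,
$Q_k$ is free over $\bC[[t]]$, and $Q_k[1/t]$ has invariant factors
$g_{k+1},g_{k+2},\dots$. So $g_k$ kills $Q_{k-1}$, and a comparison of
ranks gives an exact sequence
\[
0\to R/(g_k)\to Q_{k-1}\to Q_k\to0.
\]
It splits, because $Q_k$ is maximal Cohen--Macaulay over the Gorenstein
ring $R/(g_k)$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\sigma\in\Stab(\D_0)$. The objects supported on a finite union of
points and smooth rational curves form a $\sigma$-closed subcategory.
\end{prop}
\begin{proof}
Let $C$ be an irreducible curve in a fibre, and let $x\in C$ be a smooth
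point of the reduced fibre. By Lemma \ref{lem:sky}(c) it suffices to show
that $C$ is smooth and rational if $\cO_x$ is not stable. Take a triangle
\eqref{eq:triangle}. Then $C\subset\Supp A$ by Lemma \ref{lem:triangle}.

The sheaves $\sExt^m(A,B)$ have support of dimension at most one, so the
local-to-global spectral sequence degenerates. Thus
$H^0(\sExt^m(A,B))=0$ for $m\leq0$, and $H^1(\sExt^{-1}(A,B))=0$. The exact
sequence $\sExt^{-1}(A,B)\to\sExt^0(A,A)\to\sExt^0(A,\cO_x)$ now gives
\begin{equation}\label{eq:H1}
H^1(\sExt^0(A,A))=0.
\end{equation}

Away from $x$ we have $\sExt^m(A,A)=\sExt^{m-1}(A,B)$, and this has no
zero-dimensional subsheaf when $m\leq1$. Since $A^\vee\otimes A$ is
self-dual, the largest zero-dimensional subsheaves of $\sExt^m(A,A)$ and
$\sExt^{2-m}(A,A)$ are dual to each other. So Lemma \ref{lem:cyclic}
applies at every singular point of $C$.

Let $N$ be the quotient of $\bigoplus_iH^i(A)\otimes\cO_C$ by its torsion,
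and let $l>0$ be its rank. At a singular point of $C$, the equation of
each branch of $C$ divides exactly $g_1,\dots,g_l$. Hence $N$ is locally
free on $C$. The sheaf $\sExt^0(A,A)$ acts on $N$, and the trace maps it
onto $\cO_C$. By \eqref{eq:H1} we get $H^1(\cO_C)=0$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $\sigma\in\Stab(\D_0)$. If $x$ lies on no smooth rational curve, then
$\cO_x$ is stable. If $X$ has finitely many smooth rational curves and $R$
is a connected component of their union, then $\D_R$ is $\sigma$-closed.
\end{cor}
\begin{proof}
Both $\D_{\{x\}}$ and $\D_R$ are orthogonal summands of the subcategory in
Proposition \ref{prop:closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
The first claim follows from Proposition \ref{prop:alb} and Corollary
\ref{cor:closed}. If there is no smooth rational curve, then every
$\sigma$ is geometric by Lemma \ref{lem:sky}(b). Otherwise $X$ is a
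$\bP^1$-bundle or has a smooth rational curve of negative
self-intersection. Non-geometric stability conditions then exist by
\cite[Theorem D]{DV} and \cite{TX} respectively.
\end{proof}

\section{Stability conditions for a rational curve}\label{sec:curve}

In this section and the next, $C\subset X$ is a smooth rational curve with
$C^2=-n<0$, and $x$ is a fixed point of $C$. Rank and degree on $C$
identify $K(\D_C)=\Lambda(\D_C)$ with $\bZ^2$.

\subsection{A graded Euler form}
Call $E\in\D_C$ \emph{thin} if all its cohomology sheaves are
$\cO_C$-modules. The curve $C$ contracts to a rational singularity or to a
smooth point. The local ring of this point acts on $\D_C$, and its maximal
ideal $\mathfrak m$ generates the ideal of $C$. So $E$ is thin whenever
$\mathfrak m\cdot\mathrm{id}_E=0$. In particular stable objects are thin.

For thin $E$ put
\[
p_E=(r_E,d_E)=\sum_k\bigl(\rk H^k(E),\ \deg H^k(E)\bigr)s^k,
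\]
with rank and degree taken on $C$. The class of $E$ is $p_E(-1)$. Let a
bar denote the substitution $s\mapsto s^{-1}$. For $p=(r,d)$ and
$p'=(r',d')$ in $\bR[s^{\pm1}]^2$ define
\[
\chi_s(p,p')=(1+s)(\bar rr'+\bar rd'-\bar dr')-ns\,\bar rr',\qquad
\Delta(p,p')=rd'-dr'.
\]
We write $\chi_s(E,F)$ and $\Delta(E,F)$ for the values on $p_E,p_F$.

\begin{lem}\label{lem:graded}
For thin $E,F$ there are subspaces $J^m(E,F)\subset\Hom^m(E,F)$,
functorial in $F$, with the following properties.
\begin{enumerate}
\item[(a)] The coefficient of $s^w$ in $\chi_s(E,F)$ is
\[
\dim\bigl(\Hom^w(E,F)/J^w(E,F)\bigr)-\dim J^{w+1}(E,F).
\]
\item[(b)] $J^m(E,F)$ is an extension of
$\bigoplus_k\Ext^1_C(H^kE,H^{k+m-1}F)$ by a quotient of
$\bigoplus_k\Ext^2_X(H^kE,H^{k+m-2}F)$.
\item[(c)] Elements of $J^m(E,F)$ induce zero on cohomology sheaves.
\end{enumerate}
\end{lem}
\begin{proof}
As in \cite{IUU} we use the spectral sequence
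\[
E_2^{i,w}=\bigoplus_k\Ext^i_X(H^kE,H^{k+w}F)\Longrightarrow
\Hom^{i+w}(E,F).
\]
Its only differentials are $E_2^{0,w}\to E_2^{2,w-1}$, so the column $i=1$
survives. For $\cO_C$-modules $G,G'$ there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Ext^1_C(G,G')\to\Ext^1_X(G,G')\to\Hom_C(G,G'(-n))\to0,
\end{equation}
and $\Ext^2_X(G,G')=\Ext^1_C(G,G'(-n))$. Let $J^m$ consist of the
morphisms that vanish on cohomology sheaves and whose class in
$E_2^{1,m-1}$ lies in the sum of the groups $\Ext^1_C$. This is
functorial, and (b) and (c) hold.

The rank of $E_2^{0,w}\to E_2^{2,w-1}$ cancels from the difference in (a).
What remains is
\[
\sum_k\chi_C(H^kE,H^{k+w}F)+\sum_k\chi_C(H^kE,H^{k+w-1}F(-n)).
\]
By Riemann--Roch on $C$, this is the coefficient of $s^w$ in
$\chi_s(E,F)$.
\end{proof}

\begin{cor}\label{cor:poles}
Let $E,F$ be thin.
\begin{enumerate}
\item[(a)] If $\Hom^{<0}(E,F)=0$, then $\chi_s(E,F)\in s^{-1}\bZ[s]$.
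\item[(b)] If $\Hom^{\leq0}(E,F)=0$, then $\chi_s(E,F)\in\bZ[s]$, with
constant term $-\dim J^1(E,F)$.
\item[(c)] If $E$ is stable, then $\chi_s(E,E)\in\bZ[s]$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:graded}(a). In (c), $J^0(E,E)=0$ because it does not
contain the identity.
\end{proof}

\begin{lem}\label{lem:det}
Suppose that $\chi_s(p,p)\chi_s(p',p')-\chi_s(p,p')\chi_s(p',p)$ lies in
$\bR[s]$. Then $\Delta(p,p')=cs^j$ for some $c\in\bR$ and $j\in\bZ$, and
the expression above equals $c^2(1+s)^2$.
\end{lem}
\begin{proof}
The matrix of $\chi_s$ is
$\left(\begin{smallmatrix}1+s-ns&1+s\\-1-s&0\end{smallmatrix}\right)$. So
the expression equals $(1+s)^2\Delta\bar\Delta$, and $\Delta\bar\Delta$
contains no negative power of $s$. This is possible only if $\Delta$ has
at most one term.
\end{proof}

\subsection{A gap in the phases}
Let $\sigma\in\Stab(\D_C)$ be such that $\cO_x$ is not semistable. Let $A$
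be the first HN factor of $\cO_x$, of phase $\phi^+$, and let $B$ be as in
\eqref{eq:triangle}.

\begin{lem}\label{lem:top}
The object $A$ is thin, $r_A\neq0$, and $\chi_s(A,A)$ lies in $\bZ[s]$ and
has positive constant term. If $E$ is stable with $\phi(E)\geq\phi^+$ and
$\Hom(E,\cO_x)=0$, then $\chi_s(E,A)\in s\bZ[s]$.
\end{lem}
\begin{proof}
For any semistable $E$ of phase at least $\phi^+$ we have
$\Hom^{\leq0}(E,B)=0$. Hence
\begin{equation}\label{eq:inj}
\Hom^m(E,A)\hookrightarrow\Hom^m(E,\cO_x)\qquad\text{for }m\leq1.
\end{equation}
Taking $E=A$ shows $\mathfrak m\cdot\mathrm{id}_A=0$, so $A$ is thin.
Lemma \ref{lem:triangle} gives $r_A\neq0$. Since $\Hom^{<0}(A,\cO_x)=0$,
the sheaves $H^k(A)$ with $k>0$ vanish at $x$.

We claim that $H^0(A)$ is locally free on $C$. Suppose it has a summand
$Q\neq0$ of finite length. Some $H^k(A)$ with $k\leq0$ has support $C$,
and then so does $G=H^{k-1}(B)$. We have $\chi(Q,G)=0$ and
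$\Ext^2_X(Q,G)\cong\Hom(G,Q)^*\neq0$, so $\Ext^1_X(Q,G)\neq0$. This group
survives in the spectral sequence and contributes to $\Hom^k(A,B)=0$, a
contradiction.

By Lemma \ref{lem:graded}(b), $J^m(A,\cO_x)=0$ for $m\leq1$. So
$J^m(A,A)=0$ for $m\leq1$ by \eqref{eq:inj}. Thus $\chi_s(A,A)\in\bZ[s]$,
with constant term $\dim\End(A)$.

For $E$ as in the statement, $\Hom^{\leq0}(E,\cO_x)=0$, so $H^k(E)$
vanishes at $x$ for $k\geq0$. Then $J^1(E,\cO_x)=0$. By \eqref{eq:inj},
$\Hom^{\leq0}(E,A)=0$ and $J^1(E,A)=0$. Now apply Corollary
\ref{cor:poles}(b).
\end{proof}

\begin{prop}\label{prop:gap}
Suppose also that $Z\colon\bR^2\to\bC$ is injective. Then there is an
$\epsilon>0$ such that every stable object with phase in
$[\phi^+,\phi^++\epsilon)$ has a nonzero map to $\cO_x$. In particular no
semistable object has phase in $(\phi^+,\phi^++\epsilon)$.
\end{prop}
\begin{proof}
Let $\mathcal S$ be the set of stable objects $E$ with
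$\phi(E)\in[\phi^+,\phi^++1)$ and $\Hom(E,\cO_x)=0$. For $E\in\mathcal S$,
Lemma \ref{lem:top} and Corollary \ref{cor:poles} give
\begin{equation}\label{eq:orders}
\chi_s(E,A)\in s\bR[s],\qquad\chi_s(A,E)\in s^{-1}\bR[s],
\end{equation}
while $\chi_s(A,A)$ and $\chi_s(E,E)$ lie in $\bR[s]$. By Lemma
\ref{lem:det}, $\Delta(A,E)$ has at most one term. Setting $s=-1$ shows
that its coefficient is $\pm\det([A],[E])$.

The stable classes span $\bR^2$, so some $E_0\in\mathcal S$ has phase
different from $\phi^+$. Then $\Delta(A,E_0)$ is a unit, and
$p_A,p_{E_0}$ is a basis of $\bR[s^{\pm1}]^2$.

The $p_E$ with $E\in\mathcal S$ lie in a finite-dimensional real vector
space. Indeed, let $G=\cO_C\oplus\cO_C(n+2)$. By \eqref{eq:ext}, both
$\Ext^1_X(G,H)$ and $\Ext^1_X(H,G)$ are nonzero for every nonzero
$\cO_C$-module $H$. So $H^k(E)\neq0$ implies $\Hom^{1+k}(G,E)\neq0$ and
$\Hom^{1-k}(E,G)\neq0$. Since $\phi(E)$ is bounded, so is $k$. Fix a norm
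on this vector space.

Suppose the proposition fails. Then there are $E_j\in\mathcal S$ with
$\phi(E_j)\to\phi^+$, and we may assume that
$p_{E_j}/\|p_{E_j}\|\to p\neq0$. Since $Z$ is injective, $p(-1)$ is a
non-negative multiple of $[A]$. So $\det([A],[E_j])/\|p_{E_j}\|\to0$, and
therefore $\Delta(p_A,p)=0$. It follows that $p=g\,p_A$ with
$g\in\bR[s^{\pm1}]$.

The conditions \eqref{eq:orders} pass to the limit:
\[
\bar g\,\chi_s(A,A)\in s\bR[s],\qquad g\,\chi_s(A,A)\in s^{-1}\bR[s].
\]
Since $\chi_s(A,A)$ is a polynomial with nonzero constant term,
$g=cs^{-1}$ for some $c\neq0$. The first components of $p$ and $p_A$ have
non-negative coefficients and $r_A\neq0$, so $c>0$. But then
$p(-1)=-c[A]$ is a negative multiple of $[A]$, a contradiction.
\end{proof}

\section{Walls and hearts of $\Stab(\D_C)$}\label{sec:walls}

The quotient $\Stab(\D_C)/\bC$ is a Riemann surface, locally isomorphic to
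$\bP^1$ through the central charge. The locus where $Z$ is injective on
$\bR^2$ is a disjoint union of half-planes, the images of the orbits of
$\widetilde{\mathrm{GL}}{}^+(2,\bR)$. We call them \emph{chambers}.

If $Z$ is not injective, then all phases agree modulo $\bZ$. The
semistable objects of one phase then form a heart $\cA$ of finite length.
It has exactly two simple objects, because $K(\D_C)=\bZ^2$. Varying their
masses gives an open arc, which we call the \emph{wall} of $\cA$. It
borders two chambers, distinguished by which simple object has the larger
phase.

The walls of a given chamber correspond to its \emph{gaps}, that is, to
the maximal open intervals containing no phase of a semistable object,
taken modulo $\bZ$. The heart of a gap is $\cP(\theta-1,\theta]$ for any
$\theta$ in it. The quotient $\Stab(\D_C)/\bC$ is homotopy equivalent to
the graph whose vertices are the chambers and whose edges are the walls.

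Following Bayer and Bridgeland \cite{BB}, we measure the instability of
$\cO_x$ by its width.

\begin{defin}
The \emph{level} of a chamber is
$\lceil\phi^+(\cO_x)-\phi^-(\cO_x)\rceil$. The \emph{level} of the wall of
$\cA$ is the difference between the largest and smallest degrees in which
$\cO_x$ has cohomology with respect to $\cA$.
\end{defin}

\begin{lem}\label{lem:zero}
There is exactly one chamber of level $0$. It consists of the stability
conditions for which all $\cO_y$, $y\in C$, are stable of one phase. The
object $\cO_x$ is not a shifted simple object in the heart of any wall.
\end{lem}
\begin{proof}
In a chamber of level $0$ the object $\cO_x$ is stable, because its class
is primitive. By Lemma \ref{lem:sky}(c) and (b), all $\cO_y$ are stable of
the same phase, say $1$. By Lemma \ref{lem:sky}(a), $\cP(0,1]$ is the
category of sheaves supported on $C$. This heart determines the chamber,
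and slope stability shows that the chamber exists.

The phases of the line bundles on $C$ accumulate at $0$ and at $1$. So no
gap of this chamber ends at the phase of $\cO_x$. If $\cO_x$ were simple
on a wall, an adjacent chamber would have level $0$ and would have such a
gap.
\end{proof}

Consider a wall of level $k$. Shift $\cA$ so that the extreme cohomology
objects of $\cO_x$ are $M=H^0_\cA(\cO_x)$ and $N=H^k_\cA(\cO_x)$. Then
\begin{equation}\label{eq:socle}
\text{no simple object of $\cA$ is both a subobject of $M$ and a quotient
of $N$.}
\end{equation}
Indeed, such an object $S$ gives a morphism
\[
\cO_x\to N[-k]\to S[-k]\to M[-k]\to\cO_x[-k]
\]
that is nonzero on $H^k_\cA$. This forces $k=0$ and $\cO_x\cong S$,
contrary to Lemma \ref{lem:zero}.

\begin{lem}\label{lem:down}
A chamber of level $l\geq1$ has exactly one wall of level $l-1$, whose
heart is $\cP(\phi^+-1,\phi^+]$. Its other walls have level $l$.
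\end{lem}
\begin{proof}
By Proposition \ref{prop:gap}, $\cA=\cP(\phi^+-1,\phi^+]$ is the heart of
a wall, say of level $k$. Its simple objects $S_1,S_2$ satisfy
$\phi(S_2)<\phi(S_1)=\phi^+$, and $S_1\subset A\subset M$. By
\eqref{eq:socle}, $S_2$ is a quotient of $N$. So
$\phi^-(\cO_x)=\phi(S_2)-k$, and $l=k+1$.

Modulo $\bZ$, every other gap lies between $\phi(S_2)$ and $\phi(S_1)$. In
the heart of such a gap, $\cO_x$ has extreme cohomology in degrees $-1$
and $k$.
\end{proof}

\begin{lem}\label{lem:up}
A wall of level $k$ lies between chambers of levels $k$ and $k+1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:down}, each adjacent chamber has level $k$ or $k+1$.
Choose a simple subobject $S$ of $M$ and a simple quotient $S'$ of $N$.
They are distinct by \eqref{eq:socle}. In the chamber where
$\phi(S)>\phi(S')$, the width of $\cO_x$ exceeds $k$, so the level is
$k+1$. If the other chamber also had level $k+1$, the proof of Lemma
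\ref{lem:down} would give $S'\subset M$, contrary to \eqref{eq:socle}.
\end{proof}

\begin{lem}\label{lem:nonzero}
On every wall, $Z(\cO_x)\neq0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:up}, every wall arises as in the proof of Lemma
\ref{lem:down}, and we keep that notation. The class $[A]$ is a positive
multiple of $[S_1]$, and $[\cO_x]$ has rank zero. So it suffices to show
$r_A(-1)\,r_{S_2}(-1)\leq0$. For then the coordinates of $[\cO_x]$ in the
basis $[S_1],[S_2]$ do not have opposite signs.

There are no morphisms of degree $\leq0$ between $A$ and $S_2$. So
$\chi_s$ takes values in $\bR[s]$ on the real span of $p_A$ and $p_{S_2}$.
Let $b(p,p')$ be the constant term of $\chi_s(p,p')+\chi_s(p',p)$ on this
span. By Corollary \ref{cor:poles}(b), the constant terms of
$\chi_s(A,S_2)$ and $\chi_s(S_2,A)$ are non-positive, so $b(A,S_2)\leq0$.
By Lemma \ref{lem:top}, $b(A,A)>0$. Lemma \ref{lem:det} at $s=0$ then
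gives $b(S_2,S_2)>0$.

A direct computation shows
\[
\chi_s(p,p')+s\,\overline{\chi_s(p',p)}=(2-n)(1+s)\,\bar rr'.
\]
Keep the terms of degree $\leq0$ and put $s=-1$. Writing
$r=\sum r_ks^k$, we obtain
\[
b(p,p')=n\,r(-1)\,r'(-1)-(n-2)\sum_kr_kr'_k.
\]
For $n\leq2$ the claim follows from $b(A,S_2)\leq0$. For $n>2$, suppose
the claim fails. Then some $p=p_A-\lambda p_{S_2}$ with $\lambda>0$ has
$r(-1)=0$, and so $b(p,p)\leq0$. But the three inequalities above give
$b(p,p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemmas \ref{lem:zero}, \ref{lem:down} and \ref{lem:up}, the graph of
chambers has one vertex of level $0$, and each edge joins consecutive
levels. Each vertex of positive level has exactly one edge going down. So
the graph is a tree, and $\Stab(\D_C)/\bC$ is contractible. So is the
principal $\bC$-bundle $\Stab(\D_C)$ over it. The last claim is clear in
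the chambers, and is Lemma \ref{lem:nonzero} on the walls.
\end{proof}

\section{Stability manifold}\label{sec:manifold}

Let $X$ be as in Theorem \ref{thm:main}. Suppose some smooth rational
curve has non-negative self-intersection. Then $X$ is ruled, and the
hypothesis excludes singular fibres. So $X$ is a $\bP^1$-bundle, and the
theorem is \cite[Theorem D]{DV}.

We may therefore assume that the smooth rational curves are negative.
They lie in fibres of $a$, so they are finite in number. Let $R$ be their
union and $U=X\setminus R$. By \cite{Art} there is a contraction
$\pi\colon X\to\overline X$ of $R$ with $\overline X$ projective.

We lift homotopies in two stages, and treat the following cases together:
\[
\text{(I)}\quad\cT=\D(X),\ \cT'=\D_0,\ f=a;\qquad\qquad
\text{(II)}\quad\cT=\D_0,\ \cT'=\D_R,\ f=\pi.
\]
By Section \ref{sec:fibres}, $\cT'$ is $\sigma$-closed and $\cO_y$ is
stable for all $\sigma\in\Stab(\cT)$ and $y\in U$. Let
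$\cN(\cT)\subset\Stab(\cT)$ be the locus where $Z(\cO_y)=-1$ and
$\phi(\cO_y)=1$ for all $y\in U$. A deformation that fixes $Z(\cO_y)$
stays in this locus. By Lemma \ref{lem:sky}(b),
$\Stab(X)\cong\bC\times\cN(\D(X))$.

For $\sigma\in\cN(\cT)$,
\begin{equation}\label{eq:torsion}
\text{every torsion sheaf in $\cT$ with support inside $U$ lies in
$\cP(0,1]$.}
\end{equation}
Indeed, by Lemma \ref{lem:sky}(a), stable objects of phase $>1$ have
cohomology on $U$ only in negative degrees. Those of phase $\leq0$ have it
in non-negative degrees, with $H^0$ torsion-free.

\subsection{A flow towards large volume}
For a divisor $D$ write $Z(D\cdot E)$ for the value of $Z$ on
$D\cdot\ch(E)$. The next lemma is an infinitesimal form of the Bayer
property in \cite{Li26}. Positivity of this kind also underlies
\cite{Liu}.

\begin{lem}\label{lem:bayer}
There is a divisor $D$, the pullback under $f$ of a very ample divisor,
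such that $\im(Z(D\cdot E)/Z(E))\geq0$ for all $\sigma\in\cN(\cT)$ and all
$\sigma$-stable $E$.
\end{lem}
\begin{proof}
(I) Let $T\subset\Pic^0(X)$ be a smooth curve that generates the group,
and let $\mathcal L$ be the Poincar\'e bundle on $T\times X$. The Chern
character of the direct image of $\mathcal L$ on $X$ is numerically
$1-g(T)-\theta$. Here $\theta$ is the pullback of the theta divisor under
$X\to\Alb(X)\to\Pic^0(T)$. The second map is finite, so a multiple $D$ of
$\theta$ is of the required form.

By Proposition \ref{prop:alb}, $E\otimes\mathcal L$ is a family of stable
objects of one phase over $T$. The positivity lemma of Bayer and Macr\`i
\cite[Lemma 3.3]{BM} says that $\im(-Z(F)/Z(E))\geq0$, where $F$ is the
direct image on $X$ of such a family. This is the claim.

(II) Take any very ample divisor on $\overline X$. A stable
$E\in\cP(0,1]$ is a sheaf on $U$, and $D$ is trivial on $R$. So
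$Z(D\cdot E)=-D\cdot c_1(E)\leq0$.
\end{proof}

For $z\in\bC$ put $Z_z(E)=Z(e^{zD}\ch E)$. This is a polynomial in $z$ of
degree at most two, and it is constant for $E\in\cT'$ and for $E=\cO_y$.

\begin{prop}\label{prop:flow}
For every $\sigma\in\cN(\cT)$, the path $Z_{-i\lambda}$, $\lambda\geq0$,
lifts to a path $\sigma_\lambda$ starting at $\sigma$. There is an
absolute constant $\lambda_0$ such that $\tau=\sigma_{\lambda_0}$
satisfies
\[
m_\tau(E(-D))\leq2m_\tau(E)\qquad\text{for all }E\in\cT.
\]
\end{prop}
\begin{proof}
By Lemmas \ref{lem:bayer} and \ref{lem:monotone}, masses do not decrease
along the lift as long as it exists. So
$\|W\|_{\sigma_\lambda}\leq\|W\|_\sigma$ for all $W$, and the lift exists
for all $\lambda$ by (F1).

Let $\lambda\geq1$ and $\tau=\sigma_\lambda=(Z_{-i\lambda},\cP)$. The
polynomial $Z_z(E)$ is bounded by $m_\tau(E)$ on the segment from $0$ to
$-i\lambda$. Markov's inequality gives
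\[
\|Z_{t-i\lambda}-Z_{-i\lambda}\|_\tau\leq16/\lambda\qquad(0\leq t\leq1).
\]
Take $\lambda=\lambda_0>16/\epsilon_0$. By (F1), the path
$Z_{t-i\lambda}$ lifts to a path from $\tau$ to some $\tau'$, and
$m_\tau\leq2m_{\tau'}$. By Lemmas \ref{lem:bayer} and \ref{lem:monotone},
phases do not decrease along this path, and they change by less than $1$.
So the heart of $\tau'$ lies in $\cP(-1,1]$.

Let $\tau''$ be the image of $\tau$ under tensoring with $\cO(-D)$. It has
the same central charge as $\tau'$. Choose $\Gamma\in|D|$ inside $U$. For
$E\in\cP(0,1]$, the object $E\otimes^{\mathbf L}\cO_\Gamma$ has cohomology
in degrees $-1$ and $0$ by Lemma \ref{lem:sky}(a). By \eqref{eq:torsion} it
lies in $\cP(0,2]$. The triangle
$E\otimes^{\mathbf L}\cO_\Gamma[-1]\to E(-D)\to E$ shows that the heart of
$\tau''$ also lies in $\cP(-1,1]$.

By (F3), $\tau'=\tau''$. Hence
$m_\tau(E(-D))\leq2m_{\tau''}(E(-D))=2m_\tau(E)$.
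\end{proof}

Lifts under a local homeomorphism are unique and depend continuously on
parameters. So $\sigma_\lambda$ is continuous in $(\sigma,\lambda)$, and
its restriction to $\cT'$ does not depend on $\lambda$.

\subsection{Lifting homotopies}
Fix a finite set $\cC$ of irreducible curves contracted by $f$. Let $V$ be
the complex span of the functionals $\chi(\cO_C,-)$, $C\in\cC$, on
$\Lambda(\cT)$, with some norm $|\cdot|$. These functionals vanish on
$\cO_y$.

Call $\eta\in\Stab(\cT')$ \emph{bounded} if there is a $K$ such that
\[
\dim\Hom^*(\cO_C,E)\leq K\,m_\eta(E)\qquad\text{for all }C\in\cC,\
E\in\cT'.
\]
This is a weak form of the mass-Hom bound of \cite{HLR}. By (F1),
boundedness depends only on the connected component of $\eta$, and $K$ can
be chosen uniformly on compact sets.

\begin{prop}\label{prop:lift}
Let $Y$ be a compact metric space and $\sigma\colon Y\to\cN(\cT)$ a
continuous map. Let $\eta_t\colon Y\to\Stab(\cT')$, $0\leq t\leq1$, be a
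homotopy through bounded stability conditions, where $\eta_0$ is the
restriction of $\sigma$. Suppose the central charges of $\eta_t$ and
$\eta_0$ always differ by the restriction of an element of $V$. Then
$\sigma$ is homotopic in $\cN(\cT)$ to a map whose restriction is
$\eta_1$.
\end{prop}
\begin{proof}
Let $\tau$ be obtained by flowing for time $\lambda_0$, and suppose its
restriction lies in the image of the homotopy. We first bound
$\|W\|_\tau$ for $W\in V$.

Let $C\in\cC$. Choose $N$ sections of the very ample bundle that cut out
the point $f(C)$, and let $\cK$ be the Koszul complex of their pullbacks
$\cO(-D)\to\cO$. For $E\in\cT$ we have $\cK\otimes E\in\cT'$. By (F2) and
Proposition \ref{prop:flow}, $m_\tau(\cK\otimes E)\leq3^Nm_\tau(E)$. The
sections vanish on $C$, so $\cO_C$ is a direct summand of
$\cK^\vee\otimes\cO_C$. Therefore
\[
|\chi(\cO_C,E)|\leq\dim\Hom^*(\cO_C,\cK\otimes E)\leq3^NK\,m_\tau(E).
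\]
So $\|W\|_\tau\leq K'|W|$ for all $W\in V$, where $K'$ depends on the
homotopy $\eta$ but not on $\tau$.

Choose a continuous map $W_t\colon Y\to V$ that restricts to the
difference of the central charges of $\eta_t$ and $\eta_0$. Subdivide
$[0,1]$ so that $|W_t-W_{t_j}|<\epsilon_0/K'$ on each $[t_j,t_{j+1}]$.
Suppose we have reached a map that restricts to $\eta_{t_j}$. Flow for
time $\lambda_0$, which does not change the restriction. Then add
$W_t-W_{t_j}$ to the central charge, which (F1) allows. By uniqueness of
lifts, the restriction follows $\eta_t$ up to $t=t_{j+1}$.
\end{proof}

\begin{lem}\label{lem:bounded}
In case {\rm(I)}, let $\eta\in\Stab(\D_0)$ make all skyscraper sheaves
stable. Then $\eta$ is bounded.
\end{lem}
\begin{proof}
Let $F$ be the connected component of the scheme-theoretic fibre that
contains $C\in\cC$. By Lemma \ref{lem:sky} we may normalize $\eta$ so that
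the points of $F$ have phase $1$ and $Z=-1$. The heart on $\D_F$ then
consists of sheaves. It suffices to bound $\dim\Hom^*(\cO_C,E)$ for stable
sheaves $E$ of pure dimension one. Since $\End(E)=\bC$, these are
$\cO_F$-modules. Below, $K$ denotes constants independent of $E$.

Resolve $\cO_C$ by two line bundles $L$. Euler characteristics are bounded
by the support property, so it suffices to bound $\dim\Hom(L,E)$. Fix a
very ample $H$ and put $\mu=-\re Z/\im Z$. The image of a nonzero map
$L(jH)\to E$ is $L(jH)|_{F'}$ for one of the finitely many effective
divisors $F'\subset F$. Stability of $E$ then gives $j\leq K(1+|\mu(E)|)$.
Restriction to a general member of $|H|$ shows that each twist by $H$
changes $\dim\Hom(L(jH),E)$ by at most $H\cdot c_1(E)\leq K\im Z(E)$.
Hence $\dim\Hom(L,E)\leq K|Z(E)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_i$ be a connected component of $R$. Then $\Stab(\D_{R_i})$ is
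contractible, and the central charge of a point never vanishes on it. If
$R_i$ is irreducible, this is Theorem \ref{thm:local}. For an $A_k$-chain,
the space is connected and simply connected \cite{IUU}. It covers the
complement of the root hyperplanes of the affine root system \cite{Bri09},
which is aspherical \cite{Oko}, and the class of a point is an imaginary
root.

Consequently the locus $Z(\cO_x)=-1$ in $\Stab(\D_R)$ is a disjoint union
of copies of the contractible space $\prod_i\Stab(\D_{R_i})/\bC$. Each copy
contains a point where all $\cO_x$, $x\in R$, are stable. Each copy also
contains a point at which every $\D_{R_i}$ has a heart of finite length.
There the mass bounds the number of simple factors, so all these stability
conditions are bounded.

Let $\sigma\colon Y\to\cN(\D(X))$ be a map from a sphere. Apply
Proposition \ref{prop:lift} in case (II), with $\cC$ the set of components
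of $R$. Since $R$ is negative definite, $V$ gives all functionals on
$\Lambda(\D_R)$ that vanish on points. We obtain a homotopy $\eta_t$ in
$\cN(\D_0)$ from the restriction of $\sigma$ to a family in which all
skyscraper sheaves are stable.

Next we apply case (I). If $a(X)$ is a surface, let $\cC$ consist of all
curves contracted by $a$. They are negative definite, so $V$ gives all
functionals on $\Lambda(\D_0)$ that vanish on points.

If $a(X)$ is a curve, let $\cC$ consist of the components of the reducible
fibres, and let $F$ be a general fibre. By Zariski's lemma, $V$ gives all
functionals that vanish on points and on $\cO_F$. All line bundles on $F$
lie in the heart by \eqref{eq:torsion}, so $\im Z(\cO_F)>0$ on
$\cN(\D_0)$. The subgroup of $\mathrm{GL}^+(2,\bR)$ fixing the real axis
pointwise acts on $\cN(\D_0)$ without changing the stable objects. It is
simply transitive on the upper half-plane. So we may modify $\eta_t$ to
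keep $Z(\cO_F)$ independent of $t$.

In both situations $\eta_t$ is bounded by Lemma \ref{lem:bounded}, and
Proposition \ref{prop:lift} applies. Thus $\sigma$ is homotopic to a
family in which all skyscraper sheaves are stable. By Lemma
\ref{lem:sky}(b) this family is geometric, and the geometric locus is
contractible \cite{Del,Rek}. So $\Stab(X)$ is connected and all its
homotopy groups vanish. Being a manifold, it is contractible.
\end{proof}

\end{document}
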